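\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\ii}{\mathrm i}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{Analyticity, Exact Spectrum and Sharp Resolvent Estimates for the massless Spin-Boson Model without Infrared Regularization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
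\maketitle

\begin{abstract}
We study the dilated massless Spin-Boson Hamiltonian $H^\theta$ at small coupling $g$, with a form factor that behaves like $|k|^{-1/2+\mu}$ at the origin. For $0<\mu<1/2$, Ballesteros, Deckert and H\"anle proved that the resonance, the ground-state energy and their eigenprojections are analytic in $\theta$ and $g$, and they confined the nearby spectrum to two cones. We prove analyticity for all $\mu>-1/2$, the whole range in which the Hamiltonian is bounded below. In the same range we show that the spectrum in a disc of radius $c|g|^{-2}$ consists of exactly two half-lines. Finally, we prove that the optimal bound $\|(H^\theta-z)^{-1}\|\le C/\dist(z,\sigma(H^\theta))$ holds in this disc if $\mu\ge0$, which includes the physical case $\mu=0$. It fails for every $\mu<0$, and for $0\le\mu\le1$ it cannot hold uniformly on discs of larger order.
\end{abstract}

\section{Introduction}

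The Spin-Boson model couples an atom with two energy levels $e_0<e_1$ to a quantized scalar field. The coupling moves $e_0$ to the ground-state energy $\lambda_0$ and turns $e_1$ into a resonance $\lambda_1$. Both are eigenvalues of a complex dilation $H^\theta$ of the Hamiltonian. For a massless field they are not isolated, and the difficulty of the problem is governed by the exponent $\mu$ in the infrared behavior $|k|^{-1/2+\mu}$ of the form factor. The physical value is $\mu=0$.

Our starting point is the work \cite{bdh} of Ballesteros, Deckert and H\"anle. Assuming $0<\mu<1/2$, they prove that $\lambda_0$, $\lambda_1$ and their eigenprojections are analytic in $\theta$ and in the coupling constant $g$. They also show that the spectrum near $\lambda_i$ lies in a cone, whose aperture can be reduced by reducing $|g|$. Outside the cone they bound the resolvent by the inverse distance to the cone times a factor $\mathbf C^{n+1}$, where the scale index $n$ diverges as $\lambda_i$ is approached. Here we extend the range to $\mu>-1/2$, replace the cones by half-lines, remove the divergent factor, and determine for which $\mu$ the resolvent is bounded by the inverse distance to the spectrum.

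Resonances of massless models were first constructed by the renormalization group of Bach, Fr\"ohlich and Sigal \cite{bfs1,bfs2}, which confines the spectrum to cuspidal domains. Bach, Ballesteros and Pizzo \cite{bbp} constructed them by Pizzo's multiscale method \cite{pizzo}. Analyticity of resonances in other infrared regular models is proved in \cite{bffs,hl}. For the Spin-Boson model with $\mu=0$, Reker \cite{reker} proved that the resonance exists and left its non-degeneracy open.

More is known about the ground state. Hasler and Herbst \cite{hh} proved its analyticity for $\mu\ge0$, and they remark without proof that a change of norms would cover $\mu>-1/2$. Abdesselam \cite{abd} gave a convergent expansion of the ground-state energy in that range. A multiscale construction for $\mu=0$ is given in \cite{bbkm}. For $-1/2<\mu\le0$ a ground state exists at small coupling and does not exist at large coupling; see \cite{hhs,bhkp}. We know of no earlier construction of the resonance for $\mu<0$, and of no proof of its analyticity for $\mu=0$. To our knowledge the exact spectrum, an analogue of the Balslev--Combes theorem \cite{bc}, and the optimal resolvent bound are new for every $\mu$.

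The proofs have three parts. In Section \ref{s:ms} we add the bosons shell by shell, as in \cite{pizzo,bbp,bdh}. After each shell we block-diagonalize by a similarity close to the identity, in the spirit of \cite{fp}, so that the errors add up instead of multiplying. The parity symmetry is used as in \cite{hh,bbkm}, and one of the norms that we propagate is a non-self-adjoint counterpart of the resolvent bound of \cite{hhs}. Analyticity follows in Section \ref{s:an}. In Section \ref{s:sp} we Wick-order the resolvent as in \cite{bfs2}, but we evaluate the contracted bosons at a different dilation angle. This collapses the cones to half-lines. In Section \ref{s:re} we dress free bosons with the eigenvector, by means of the identification operator of scattering theory \cite{hs}, and show that the remaining interaction is smooth in the sense of Kato \cite{kato}.

\subsection{The Spin-Boson model}

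Let $\cF$ be the bosonic Fock space over $L^2(\R^3)$, with vacuum $\Omega$, number operator $\mathcal N$ and field energy $H_f=\int\omega(k)a^*(k)a(k)\,dk$, where $\omega(k)=|k|$. We write
\[
a(b)=\int b(k)a(k)\,dk,\qquad a^*(b)=\int b(k)a^*(k)\,dk,\qquad \Phi(b)=a(b)+a^*(b).
\]
All three are \emph{linear} in $b$, so that $a(b)^*=a^*(\bar b)$. We use the pull-through formula $a(k)F(H_f)=F(H_f+\omega(k))a(k)$ and the standard relations
\begin{equation}\label{std}
\|a(b)\psi\|\le\|b/\sqrt\omega\|\,\|H_f^{1/2}\psi\|,\qquad \|a(b)^*\psi\|^2=\|a(b)\psi\|^2+\|b\|^2\|\psi\|^2 .
\end{equation}
Let $\varphi_0,\varphi_1$ be the standard basis of $\C^2$, and let $K\varphi_i=e_i\varphi_i$ and $\sigma_1\varphi_i=\varphi_{1-i}$, with $0=e_0<e_1$. The Hamiltonian on $\cH=\C^2\otimes\cF$ is
\[
H=K+H_f+g\sigma_1\Phi(f),\qquad f(k)=e^{-k^2/\Lambda^2}|k|^{-1/2+\mu},\qquad \mu>-\tfrac12,\quad g\in\C .
\]

\subsubsection{Complex dilation}

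For $\nu:=\Im\theta\in(-\pi/4,\pi/4)$ put
\[
H^\theta=K+e^{-\theta}H_f+g\sigma_1\Phi(f^\theta),\qquad f^\theta(k)=e^{-(1+\mu)\theta}e^{-e^{-2\theta}k^2/\Lambda^2}|k|^{-1/2+\mu}.
\]
By \eqref{std} this is an analytic family with domain $\mathcal D(H_f)$ and form domain $\cQ=\mathcal D(H_f^{1/2})$. A real shift of $\theta$ is implemented by a unitary operator on $\cF$ that fixes $\Omega$. We use the bilinear pairing $(\phi,\psi)=\langle\bar\phi,\psi\rangle$ and write $B^T$ for the corresponding transpose. Then $(H^\theta)^T=H^\theta$. We fix $\bnu\in(0,\pi/16)$ and set
\[
\mathcal S=\{\theta\in\C:\ |\Re\theta|<1,\ \bnu<\Im\theta<\pi/4-\bnu\}.
\]
This set contains the one used in \cite{bdh}. Unless stated otherwise, the positive constants $c$, $C$ and $g_0$ depend only on $e_1,\Lambda,\mu,\bnu$. We decrease $g_0$ finitely many times.

\subsubsection{Infrared cut-offs}

Let $\rho_n=2^{-n}$. Put $\cH_0=\C^2$ and, for $n\ge1$, let $\cH_n$ be the tensor product of $\C^2$ with the Fock space over $L^2(\{|k|\ge\rho_n\})$. Then $\cH_n$ is the tensor product of $\cH_{n-1}$ with the Fock space of the $n$-th shell. The first shell is $\{|k|\ge\rho_1\}$ and the others are $\{\rho_n\le|k|<\rho_{n-1}\}$. An operator on $\cH_n$ is extended to the larger spaces by tensoring with the identity, and a vector by tensoring with the vacuum.

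\section{Main results}

Each theorem holds for some $g_0>0$, all $|g|<g_0$, all $\theta\in\mathcal S$ and $i=0,1$. The first is proved in Section \ref{s:an}.

\begin{theorem}[Construction and analyticity]\label{t:an}
Let $\mu>-1/2$. Then $H^\theta$ has an algebraically simple eigenvalue $\lambda_i$ with a rank-one eigenprojection $P_i$ such that
\[
|\lambda_i-e_i|\le C|g|^2,\qquad \|P_i-P_{\varphi_i\otimes\Omega}\|\le C|g| .
\]
Both are jointly analytic in $(\theta,g)$, the projection in operator norm, and $\lambda_i$ does not depend on $\theta$. For $i=0$ this holds on the larger set $|\Re\theta|<1$, $|\Im\theta|<\pi/4-\bnu$.
\end{theorem}

We define
\[
\Gamma^\theta=\{\lambda_0,\lambda_1\}+e^{-\theta}[0,\infty),\qquad d(z)=\dist(z,\Gamma^\theta).
\]
The next theorem is proved in Section \ref{s:sp}.

\begin{theorem}[Spectrum]\label{t:sp}
Let $\mu>-1/2$. Then $\Gamma^\theta\subset\sigma(H^\theta)$, and the two sets coincide in the disc $|z|\le c|g|^{-2}$. They also coincide everywhere outside the open strip between the lines $\lambda_0+e^{-\theta}\R$ and $\lambda_1+e^{-\theta}\R$.
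\end{theorem}

Part (i) of the following theorem is proved in Section \ref{s:re}, and part (ii) in Section \ref{s:an}.

\begin{theorem}[Resolvent estimates]\label{t:re}
The estimate
\begin{equation}\label{opt}
\|(H^\theta-z)^{-1}\|\le \frac{C}{d(z)}
\end{equation}
holds for $z\notin\Gamma^\theta$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\mu\ge0$ and $|z|\le c|g|^{-2}$;
\item[(ii)] $\mu>-1/2$, $|z-\lambda_i|\le c$ and $d(z)\ge C|g|\,|z-\lambda_i|^{3/2+\mu}$.
\end{enumerate}
\end{theorem}

The left side of \eqref{opt} is at least $1/d(z)$, so the bound is optimal up to the constant. Our last result, proved in Section \ref{s:sharp}, shows that both restrictions in (i) are needed. On the spectrum, the norm of the resolvent is understood to be infinite.

\begin{theorem}[Sharpness]\label{t:sh}
Let $-1/2<\mu\le1$ and let $g\ne0$ be real.
\begin{enumerate}
\item[(i)] If $\mu<0$, then $d(z)\|(H^\theta-z)^{-1}\|$ is unbounded as $z\to\lambda_i$, $z\notin\Gamma^\theta$.
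\item[(ii)] For every $C_0$ there is a $C_1$, independent of $g$, such that $d(z)\|(H^\theta-z)^{-1}\|>C_0$ for some $z\notin\Gamma^\theta$ with $|z|\le C_1g^{-2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\mu>-1/2$ is necessary for a ground state. For real $g\ne0$, take the eigenvector of $\sigma_1$ with eigenvalue $-1$ and the coherent state with parameter $g1_{|k|>r}f/\omega$. Their product has energy $e_1/2-g^2\|1_{|k|>r}f/\sqrt\omega\|^2$, which tends to $-\infty$ as $r\to0$ if $\mu\le-1/2$.

We do not decide whether there is further spectrum between the two lines at $|z|>c|g|^{-2}$. As in \cite{bdh}, our $g_0$ depends on $\bnu$.
\end{remark}

\section{Resolvent estimates far away from the spectrum}

\begin{lemma}\label{l:far}
Let $d_j=\dist(z,e_j+e^{-\theta}[0,\infty))$. If $\min(d_0,d_1)>C|g|^2(1+|z|)$, then $z\notin\sigma(H^\theta)$ and $\|(H^\theta-z)^{-1}\|\le2/\min(d_0,d_1)$.
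\end{lemma}

\begin{proof}
Let $G_j=|e_j+e^{-\theta}H_f-z|$. Then $G_j\ge d_j$ and $H_f+1\le C(1+|z|)G_j/d_j$. By \eqref{std},
\[
\|G_{1-j}^{-1/2}\,g\Phi(f^\theta)\,G_j^{-1/2}\|^2\le C|g|^2(1+|z|)/(d_0d_1).
\]
Since $d_0+d_1\ge e_1\sin\bnu$, the hypothesis makes this at most $1/4$. The interaction is off-diagonal, so a Neumann series gives the claim.
\end{proof}

\section{Resonance and ground-state multiscale analysis}\label{s:ms}

\subsection{Notation}

Fix $i$. Let $\Omega_i=\varphi_i\otimes\Omega$, let $Q$ be the projection onto $\Omega_i^\perp$, and let $\mathsf n$ be the projection onto $\varphi_{1-i}$. Put
\[
\Delta=e^\theta(e_{1-i}-e_i),\qquad v=ge^\theta f^\theta,\qquad A_0=H_f+\Delta\mathsf n,\qquad D=H_f+\mathsf n .
\]
Then $e^\theta(H^\theta-e_i)=A_0+\sigma_1\Phi(v)$. We denote the same expression on $\cH_n$ by $A^{(n)}$. Note that $D\ge\rho_n$ on $Q\cH_n$. The restriction $v_n$ of $v$ to the $n$-th shell satisfies
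\begin{equation}\label{vn}
\rho_n^{-1/2}\|v_n\|\le C\epsilon_n,\qquad \epsilon_n:=|g|\rho_n^\alpha,\qquad \alpha:=\tfrac12+\mu>0 .
\end{equation}
There are $\gamma>0$ and an arc $\mathcal Z$ of the unit circle such that
\begin{equation}\label{arc}
\Re\zeta\ge2\gamma,\qquad \Re(\zeta\Delta)\ge2\gamma\qquad(\zeta\in\mathcal Z,\ \theta\in\mathcal S).
\end{equation}
Indeed, take a short arc centered at $1$ if $i=0$, and at $e^{\ii(\pi-\bnu)/2}$ if $i=1$. Unless stated otherwise, $\zeta$ is the center of $\mathcal Z$.

For $r>0$, a vector $\psi\in\cQ$ and a bounded form $W$ on $\cQ$, define
\begin{gather*}
\|\psi\|_r=\|(D+r)^{1/2}\psi\|,\qquad \|W\|_r=\|(D+r)^{-1/2}W(D+r)^{-1/2}\|,\\
[W]_0=\sup_{r>0}\|W\|_r,\qquad [W]_1=\sup_{r>0}\sqrt r\,\|W\|_r .
\end{gather*}
We use the same notation on $\cH_n$. Extending a form from $\cH_n$ to a larger space does not increase these norms, because $D$ increases. Since $\sigma_1$ is off-diagonal, $[\sigma_1]_1\le1$.

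\begin{definition}
A form $M=M^T$ and a bounded operator $S=S^T$ are an \emph{admissible pair} if $[M]_0\le\gamma$, $[S]_1\le2$ and $\|S\|\le2$.
\end{definition}

For an admissible pair we have $M\Omega_i=0$ and $(\Omega_i,S\Omega_i)=0$. Moreover, $\tilde A:=A_0+M$ satisfies
\begin{equation}\label{coer}
\gamma\|D^{1/2}\psi\|^2\le\Re\big(\zeta\langle\psi,\tilde A\psi\rangle\big)\le|\langle\psi,\tilde A\psi\rangle|\le C\|D^{1/2}\psi\|^2\qquad(\zeta\in\mathcal Z).
\end{equation}
Thus $\zeta\tilde A$ defines an m-sectorial operator with vertex $0$.

\subsection{Induction scheme}

\begin{theorem}[Multiscale analysis]\label{t:ms}
There are numbers $E_n$ and operators $X_n$ on $\cH_n$, analytic in $(\theta,g)$, with $E_0=0$, $X_0=1$ and the following properties for $n\ge1$.
\begin{enumerate}
\item[$(\mathcal P1)$] $|E_n-E_{n-1}|\le C\epsilon_n^2\rho_n$.
\item[$(\mathcal P2)$] $X_n=X_{n-1}T_n$, where $T_n^{-1}=T_n^T$ and $T_n$ commutes with $\Pi=(-1)^{\mathcal N+\mathsf n}$. The operators $T_n^{\pm1}-1$ have norm at most $C\epsilon_n$ on $\cH$ and on $\cQ$.
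\item[$(\mathcal P3)$] The pair $M_n=X_n^T(A^{(n)}-E_n)X_n-A_0$, $S_n=X_n^T\sigma_1X_n$ is admissible.
\item[$(\mathcal P4)$] $[M_n-M_{n-1}]_0+[S_n-S_{n-1}]_1+\|S_n-S_{n-1}\|\le C\epsilon_n$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{t:ms}}

\subsubsection{Key estimates for the induction step}

\begin{lemma}\label{l:ten}
Let $S$ and $D$ act on the first factor of a tensor product, and let $a(b)$ act on the second. Then
\[
|\langle y',(S\otimes a(b))y\rangle|\le[S]_1\big(\|D^{1/2}y'\|\,\|a(b)y\|+\|a(b)^*y'\|\,\|D^{1/2}y\|\big).
\]
\end{lemma}

\begin{proof}
Minimizing $r^{-1/2}\|y'\|_r\|y\|_r$ over $r$ gives
\[
|\langle y',(S\otimes1)y\rangle|\le[S]_1\big(\|D^{1/2}y'\|\,\|y\|+\|y'\|\,\|D^{1/2}y\|\big).
\]
Let $y_j$ and $y_j'$ be the components with exactly $j$ bosons in the mode $\bar b$. Apply this inequality to $y_j'$ and $a(b)y_{j+1}$. The result is
\[
[S]_1\|b\|\sqrt{j+1}\,\big(\|D^{1/2}y_j'\|\,\|y_{j+1}\|+\|y_j'\|\,\|D^{1/2}y_{j+1}\|\big).
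\]
Sum over $j$ with the Cauchy--Schwarz inequality, attaching $\|b\|\sqrt{j+1}$ to the factor without $D$.
\end{proof}

\begin{lemma}\label{l:pert}
Let $r>0$ and let $B=B^T$ and $W=W^T$ be bounded forms on the form domain of $D$, in $\cH_n$ or in $\cH$. Assume that $B\Omega_i=0$ and $\Re(\zeta B)\ge\frac\gamma2(D+r)$ on $\Omega_i^\perp$. Assume also that $(\Omega_i,W\Omega_i)=0$ and $\epsilon:=\|W\|_r\le\gamma/8$. Then there is a unique pair $(\delta,\xi)$ with $|\delta|<\gamma r/8$, $\xi\perp\Omega_i$ and $(B+W-\delta)(\Omega_i+\xi)=0$. It depends analytically on $B$ and $W$, and
\[
\|\xi\|_r\le C\epsilon\sqrt r,\qquad|\delta|\le C\epsilon^2r,\qquad \delta=-(W\Omega_i,B^{-1}W\Omega_i)+O(\epsilon^3r).
\]
\end{lemma}

\begin{proof}
For $|\delta|\le\gamma r/8$ we have $\Re\,\zeta(B+W-\delta)\ge\frac\gamma4(D+r)$ on $\Omega_i^\perp$. By the Lax--Milgram theorem, the $Q$-component of the equation has the unique solution $\xi(\delta)=-(Q(B+W-\delta)Q)^{-1}W\Omega_i$, and $\|\xi(\delta)\|_r\le4\epsilon\sqrt r/\gamma$. The remaining equation is $\delta=(\Omega_i,W\xi(\delta))$. Its right side is analytic and bounded by $4\epsilon^2r/\gamma\le\gamma r/16$. By Rouch\'e's theorem there is exactly one solution, and it is a simple zero, hence analytic in the data. The resolvent identity gives the last formula.
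\end{proof}

\subsubsection{Induction step}

The pair $(M_0,S_0)=(0,\sigma_1)$ is admissible. Assume the theorem up to $n-1$ and write $\rho=\rho_n$. The constants below use only that $(M_{n-1},S_{n-1})$ is admissible, so they do not depend on $n$. On $\cH_n$,
\[
X_{n-1}^T(A^{(n)}-E_{n-1})X_{n-1}=B+W,\qquad B=A_0+M_{n-1},\quad W=S_{n-1}\otimes\Phi(v_n).
\]
Every boson in the new shell has energy at least $\rho$. Hence $\|a(b)y\|\le\|a(b)^*y\|\le\rho^{-1/2}\|v_n\|\,\|y\|_\rho$ for $b=v_n$ and $b=\bar v_n$. Lemma \ref{l:ten}, its adjoint and \eqref{vn} give $\|W\|_\rho\le C\epsilon_n$. Since $D\ge\rho$ on $Q\cH_n$, Lemma \ref{l:pert} applies with $r=\rho$. We set $E_n=E_{n-1}+\delta$, which gives $(\mathcal P1)$. Both $B$ and $W$ commute with $\Pi$, so $\Pi\xi=\xi$ by uniqueness.

Write $(1+(\xi,\xi))^{-1/2}(\Omega_i+\xi)=c_0\Omega_i+x$ with $x\perp\Omega_i$. Then $c_0^2+(x,x)=1$, $\|x\|_\rho\le C\epsilon_n\sqrt\rho$ and $|c_0-1|\le C\epsilon_n^2$. With respect to $\C\Omega_i\oplus Q\cH_n$ define
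\[
T_n=\begin{pmatrix}c_0&-x^T\\ x&1-xx^T/(1+c_0)\end{pmatrix},\qquad x^T=(x,\cdot\,).
\]
Multiplication shows that $T_n^TT_n=T_nT_n^T=1$, and $T_n$ commutes with $\Pi$. Each of $T_n^{\pm1}-1$ is a sum of four operators $y_1y_2^T$ with $\|y_1\|_\rho\|y_2\|_\rho\le C\epsilon_n\rho$. For $r\ge\rho$ we have $\|y\|\le r^{-1/2}\|y\|_r\le\rho^{-1/2}\|y\|_\rho$. Therefore
\begin{equation}\label{Tn}
\|T_n^{\pm1}-1\|\le C\epsilon_n,\qquad\|(T_n^{\pm1}-1)\psi\|_r\le C\epsilon_n\|\psi\|_r\quad(r\ge\rho).
\end{equation}
Taking $r$ to be $1$ plus the energy of the bosons below $\rho$ gives the bound on $\cQ$. This proves $(\mathcal P2)$.

The form $M_n-M_{n-1}=T_n^T(B+W-\delta)T_n-B$ has $\|\cdot\|_\rho$-norm at most $C\epsilon_n$. It vanishes when either argument is $\Omega_i$, because $T_n\Omega_i$ is the eigenvector. Since $D+\rho\le2D$ on $Q\cH_n$, we obtain $[M_n-M_{n-1}]_0\le C\epsilon_n$.

Let $S'=S_n-S_{n-1}=T_n^TS_{n-1}T_n-S_{n-1}$. By \eqref{Tn}, $\|S'\|\le C\epsilon_n$ and $\sqrt r\|S'\|_r\le C\epsilon_n$ for $r\ge\rho$. The operator $S'$ anticommutes with $\Pi$, so $(\Omega_i,S'\Omega_i)=0$. In each of its other three blocks at least one argument lies in $Q\cH_n$, where $D\ge\rho$. Hence $\|S'\|_r\le C\sqrt{\rho/r}\,\|S'\|_\rho$ for $r<\rho$. This proves $(\mathcal P4)$. Since $\sum_n\epsilon_n\le C|g|$, summing $(\mathcal P4)$ gives $(\mathcal P3)$ for small $g_0$. Every step preserves analyticity. \qed

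\subsection{Removal of the cut-off}

By Theorem \ref{t:ms}, the sequences $E_n$, $X_n^{\pm1}$, $M_n$, $S_n$ converge in the stated norms, uniformly in $(\theta,g)$, to limits $E$, $X^{\pm1}$, $M_\infty$, $S_\infty$. By \eqref{std}, the cut-off interactions converge as bounded forms on $\cQ$. Setting $\lambda_i=e_i+e^{-\theta}E$, we obtain
\begin{equation}\label{sim}
A:=e^\theta(H^\theta-\lambda_i)=X(A_0+M_\infty)X^T,\qquad\sigma_1=XS_\infty X^T,\qquad X^T=X^{-1}.
\end{equation}
Furthermore,
\begin{equation}\label{tail}
\begin{gathered}
|E|\le C|g|^2,\qquad\|X-1\|\le C|g|,\\
[M_\infty-M_n]_0+[S_\infty-S_n]_1+\|S_\infty-S_n\|\le C|g|\rho_n^\alpha\qquad(n\ge0).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:schw}
Let $F$ be a Banach-space-valued function of admissible pairs on $\cH$ that is analytic along complex lines and bounded by $C_F$. Then $\|F(M_\infty,S_\infty)-F(M_n,S_n)\|\le2C_F\rho_n^\alpha$.
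\end{lemma}

\begin{proof}
By \eqref{tail}, the pair $(M_n,S_n)+s(M_\infty-M_n,S_\infty-S_n)$ is admissible for $|s|\le2\rho_n^{-\alpha}$. Apply the Schwarz lemma in $s$.
\end{proof}

When we apply this lemma, we use that $\cH_n\subset\cH$ reduces $A_0+M_n$, $S_n$ and $D$, and that $D$ has no spectrum in $(0,\rho_n)$ there.

\section{Analyticity}\label{s:an}

We first prove the resolvent estimate that identifies $\lambda_i$ as a vertex of the spectrum.

\begin{proof}[Proof of Theorem \ref{t:re}(ii)]
Let $w=e^\theta(z-\lambda_i)$ with $|w|\le\gamma/2$ and $d=\dist(w,[0,\infty))>0$. Choose $n$ with $\gamma\rho_{n+1}<2|w|\le\gamma\rho_n$. Consider the subspace of vectors whose $\cH_n$-factor is $\Omega_i$. It reduces $A_0+M_n$, which equals $D$ on it, and $D+|w|\le3|w|d^{-1}|D-w|$. On the orthogonal complement $D\ge\rho_n$, so $\Re\,\zeta(A_0+M_n-w)\ge c(D+|w|)$ by \eqref{coer}. Thus
\[
\|(D+|w|)^{1/2}(A_0+M_n-w)^{-1}(D+|w|)^{1/2}\|\le C|w|/d .
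\]
By \eqref{tail}, $\|M_\infty-M_n\|_{|w|}\le C|g||w|^\alpha$. If $d\ge C|g||w|^{1+\alpha}$ with $C$ large, a Neumann series and \eqref{sim} give $\|(A-w)^{-1}\|\le C/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:an}]
The operator $A_0+M_\infty$ commutes with $Q$ and annihilates $\Omega_i$. By \eqref{coer} it is injective on $\Omega_i^\perp$. So $\lambda_i$ is algebraically simple, with eigenvector $\psi_i=X\Omega_i$ and eigenprojection $P_i=X(1-Q)X^T$. Both $\lambda_i$ and $P_i$ are uniform limits of analytic functions, and \eqref{tail} gives the stated bounds.

For real $s$, the operators $H^\theta$ and $H^{\theta+s}$ have the same spectrum. By the previous proof, $\lambda_i(\theta+s)-\lambda_i(\theta)$ and its negative both lie in the closed sector of half-angle $\pi/4$ around $e^{-\ii\nu}[0,\infty)$. Hence the difference vanishes, and by analyticity $\lambda_i$ is constant in $\theta$.

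The condition $\Im\theta>\bnu$ entered only through \eqref{arc}, where it is not needed if $i=0$.
\end{proof}

Combining $|\lambda_i-e_i|\le C|g|^2$ with Lemma \ref{l:far}, we find
\begin{equation}\label{far}
d(z)>C|g|^2(1+|z|)\quad\Longrightarrow\quad\|(H^\theta-z)^{-1}\|\le4/d(z).
\end{equation}

\section{Spectral estimates}\label{s:sp}

\subsection{Comparison of two dilation angles}

The next proposition does not require $g$ to be small.

\begin{proposition}\label{p:rot}
Let $\mu>-1/2$, $g\in\C$ and $|\Im\theta|,|\Im\theta'|<\pi/4$. Then
\[
\sigma(H^\theta)\subset\sigma(H^{\theta'})+e^{-\theta}[0,\infty).
\]
\end{proposition}

\begin{proof}
In this proof the constants may depend on all parameters. Let $z$ lie outside the set on the right, and put $R(w)=(e^\theta H^\theta-w)^{-1}$ and $R'(w)=(e^\theta H^{\theta'}-w)^{-1}$. Then $R'$ exists on the half-line $\mathcal L=e^\theta z-[0,\infty)$. Far to the left on $\mathcal L$ it is given by its Neumann series in $g$, since $\Re e^{\theta-\theta'}>0$. It follows that $\|R'(w-x)\|\le C/(1+x)$ for all $x\ge0$ and all $w$ in a neighborhood $\mathcal O$ of $\mathcal L$. Taking the vacuum expectation in $\cF$, we define the $2\times2$ matrices
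\[
G(w;x_0,\dots,x_l)=\big\langle R'(w-x_0)\sigma_1R'(w-x_1)\cdots\sigma_1R'(w-x_l)\big\rangle_\Omega .
\]
With $v=ge^\theta f^\theta$ as before, consider the series of forms
\begin{equation}\label{wick}
\sum_{l\ge0}(-1)^l\sum_{I\subset\{1,\dots,l\}}\int\prod_{j\in I}a^*(k_j)\;G(w;H_f+x_0,\dots,H_f+x_l)\prod_{j\notin I}a(k_j)\prod_{j=1}^lv(k_j)\,dk_j ,
\end{equation}
where $x_m=\sum_{j\in I,\,j>m}|k_j|+\sum_{j\notin I,\,j\le m}|k_j|$.

\emph{Step 1: the series converges in norm, uniformly on $\mathcal O$.} For $s\ge0$,
\[
\|G(w;s+x_0,\dots,s+x_l)\|\le C^{l+1}\prod_{j=1}^l(1+s+x_{j-1})^{-1/2}(1+s+x_j)^{-1/2}.
\]
Let $j$ be the $q$-th index outside $I$, counted from the left, and let $\Sigma_q$ be the sum of the energies of the first $q$ such indices. Then the $j$-th factor is at most $(1+\Sigma_{q-1})^{-1/2}(1+s+\Sigma_q)^{-1/2}$. The same holds for the indices in $I$, counted from the right.

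With $\Sigma_q=|k_1|+\dots+|k_q|$, the pull-through formula and $n$ applications of $\int|k|\,\|a(k)\phi\|^2dk=\|H_f^{1/2}\phi\|^2$ give
\[
\int|k_1|\cdots|k_n|\,\Big\|\prod_{q=1}^n(1+H_f+\Sigma_q)^{-1/2}\,a(k_1)\cdots a(k_n)\psi\Big\|^2dk\le\|\psi\|^2 .
\]
By the Cauchy--Schwarz inequality, the term $(l,I)$ therefore has norm at most $C^{l+1}\beta_{|I|}\beta_{l-|I|}$, where
\[
\beta_n^2=\int\prod_{q=1}^n\frac{|v(k_q)|^2\,dk_q}{|k_q|(1+\Sigma_{q-1})}.
\]
Let $L(s)=\int e^{-s\omega}|v|^2\omega^{-1}dk$ and $n'=\lfloor n/2\rfloor$. Separating the regions $\Sigma_{n'}>T$ and $\Sigma_{n'}\le T$, we find for all $s,T>0$ that
\[
\beta_n^2\le L(0)^n(1+T)^{-n/2}+e^{sT}L(s)^{n'}L(0)^{n-n'} .
\]
Since $L(s)\to0$ as $s\to\infty$, this implies $\beta_n^{1/n}\to0$. So \eqref{wick} defines a bounded analytic function on $\mathcal O$.

\emph{Step 2: the series equals $R(w)$ far to the left on $\mathcal L$.} For such $w$, the Neumann series of $(e^\theta H^{\theta''}-w+x)^{-1}$ converges for all $x\ge0$ and all $\theta''$ near the segment from $\theta$ to $\theta'$. The norms of its terms sum to at most $C/(1+x)$. The matrix $G$ formed with $\theta''$ in place of $\theta'$ is analytic in $\theta''$ and invariant under real shifts. Hence it is constant, and we may replace $R'$ by $R$ in $G$.

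Now expand each resolvent in $G$ into its Neumann series. By the bounds of Step 1, the resulting series converges absolutely. Its terms of order $n$ in $g$ add up to $R_0(-\sigma_1\Phi(v)R_0)^n$, where $R_0=(e^\theta K+H_f-w)^{-1}$. This is Wick's theorem combined with the pull-through formula, as in \cite{bfs2}: the $l$ displayed operators are the uncontracted ones, and the vacuum expectation sums over all pairings of the others. Summing over $n$ gives $R(w)$.

\emph{Step 3: conclusion.} By analytic continuation, $R(w)$ equals \eqref{wick} along $\mathcal L$ up to the leftmost point of $\mathcal L\cap\sigma(e^\theta H^\theta)$, if there is one. At such a point $\|R(w)\|$ would diverge, contrary to Step 1. So $z\notin\sigma(H^\theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sp}}

Let $x>0$ and let $b_n$ be normalized and supported in $\{||k|-x|<1/n\}$. Then $\|a^*(b_n)\psi_i\|\ge\|\psi_i\|$ and
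\[
(A-x)a^*(b_n)\psi_i=a^*((\omega-x)b_n)\psi_i+(v,b_n)\sigma_1\psi_i\longrightarrow0 .
\]
Hence $\Gamma^\theta\subset\sigma(H^\theta)$.

We say that the spectrum has \emph{aperture} $\epsilon$ if it lies in the union of the two cones $\{\lambda_j+te^{-\ii\phi}:t\ge0,\ |\phi-\nu|\le\epsilon\}$. By \eqref{far}, the spectral points at distance at least $c$ from both $\lambda_j$ lie in such cones with $\epsilon=C|g|^2$. By Theorem \ref{t:re}(ii), the others lie in such cones with $\epsilon=C|g|$. Since $\bnu$ is arbitrary, we may use these facts with $\bnu/3$ in its place, and so shift $\theta$ by small imaginary amounts.

Suppose that the aperture is $\epsilon$ at both $\theta\pm\ii\epsilon$, with $\epsilon$ small. Use coordinates $x+\ii y=e^{\ii\nu}z$, in which $\lambda_j$ is the point $(x_j,y_j)$ and $y_1-y_0\ge c$. The cones for $\theta\mp\ii\epsilon$ are
\[
\mathcal C_j^\pm=\{0\le\pm(y-y_j)\le(x-x_j)\tan2\epsilon\}.
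\]
They are invariant under translations to the right, so Proposition \ref{p:rot} gives
\[
\sigma(H^\theta)\subset(\mathcal C_0^+\cup\mathcal C_1^+)\cap(\mathcal C_0^-\cup\mathcal C_1^-)=\Gamma^\theta\cup(\mathcal C_0^+\cap\mathcal C_1^-).
\]
Thus a spectral point outside $\Gamma^\theta$ has $y_0<y<y_1$ and $|z|>c/\epsilon$.

We apply this first with $\epsilon=C|g|$. It shows that the spectrum equals $\Gamma^\theta$ near both $\lambda_j$, so the aperture is in fact $C|g|^2$. A second application, with $\epsilon=C|g|^2$, proves the theorem. \qed

\section{Resolvent estimates}\label{s:re}

In Sections \ref{s:dress} and \ref{s:proof} we assume $\mu\ge0$ and $g\ne0$. We put $\cE=\kappa^2|g|^{-2}$, where $\kappa\in(0,1)$ will be fixed at the end. The constants $C$ do not depend on $\kappa$, and $g_0$ is chosen after $\kappa$, so that $\cE$ is large. Let $\cF_\cE$ be the range of $\chi=1(H_f\le\cE)$. Let $\cF_{\rm fin}$ be the dense space of vectors that have bounded energy and no bosons in some ball around $k=0$. Such vectors contain finitely many bosons. Both spaces are invariant under annihilation operators.

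\subsection{The dressing operators}\label{s:dress}

We work on $\cH\otimes\cF$. The operators $\tilde A$, $S$, $D$, $Q$, $X$ act on the first factor, and $H_f$ and $a(b)$ act on the second. For an admissible pair, a form factor $b$ and $\xi\in\cF_{\rm fin}$, define the finite sum
\[
U\xi=\sum_{n\ge0}(-1)^n\int(\tilde A+\Sigma_n)^{-1}S\cdots(\tilde A+\Sigma_1)^{-1}S\,\Omega_i\otimes a(k_1)\cdots a(k_n)\xi\prod_{q=1}^nb(k_q)\,dk_q ,
\]
where $\Sigma_q=|k_1|+\dots+|k_q|$. The inverses exist by \eqref{arc} and \eqref{coer}. The operator $U$ commutes with annihilation operators, and the pull-through formula gives
\begin{equation}\label{Ueq}
H_fU-UH_f=(\tilde A+S\otimes a(b))U .
\end{equation}
The operator $U(\tau)=e^{\tau H_f}Ue^{-\tau H_f}$ is obtained from $U$ by replacing $b$ with $e^{-\tau\omega}b$. Hence $U(\tau)\xi$ is entire in $\tau$, tends to $\Omega_i\otimes\xi$ as $\Re\tau\to\infty$, and satisfies
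\begin{equation}\label{ode}
\partial_\tau U(\tau)\xi=\big(\tilde A+S\otimes a(e^{-\tau\omega}b)\big)U(\tau)\xi .
\end{equation}

\begin{lemma}\label{l:U}
Let $b=se^{-\tau_0\omega}v$ with $|s|\le1/\kappa$ and $|\tau_0|\le1$. For every admissible pair, all $\zeta\in\mathcal Z$, all $\cE'>0$ and all $\xi\in\cF_{\rm fin}\cap\cF_{\cE'}$,
\[
\sup_{t\ge0}\|U(t\zeta)\xi\|^2+\int_0^\infty\|D^{1/2}U(t\zeta)\xi\|^2dt\le Ce^{C\cE'/\cE}\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Let $b_t=e^{-t\zeta\omega}b$ and $y(t)=U(t\zeta)\xi$. Since $|sg|^2\le1/\cE$, we have $\int_0^\infty\|b_t\|^2dt\le C$, and \eqref{A1} in the appendix gives
\begin{equation}\label{hil}
\int_0^\infty\|a(b_t)\xi\|^2dt\le C(\cE'/\cE)\|\xi\|^2 .
\end{equation}
By \eqref{ode}, \eqref{coer}, Lemma \ref{l:ten} and \eqref{std},
\begin{align*}
\tfrac{d}{dt}\|y\|^2&\ge2\gamma\|D^{1/2}y\|^2-8\|D^{1/2}y\|\,\|a(b_t)^*y\|\\
&\ge\gamma\|D^{1/2}y\|^2-C\|U(t\zeta)a(b_t)\xi\|^2-C\|b_t\|^2\|y\|^2 .
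\end{align*}
Gronwall's inequality, applied backwards from infinity, yields
\[
\|U(t\zeta)\xi\|^2+\int_t^\infty\|D^{1/2}y\|^2dt'\le C\|\xi\|^2+C\int_t^\infty\|U(t'\zeta)a(b_{t'})\xi\|^2dt' .
\]
We iterate this inequality. The iteration terminates because $\xi$ contains finitely many bosons. Its $n$-th term is $C^{n+1}$ times the integral of the symmetric function $\|a(b_{t_1})\cdots a(b_{t_n})\xi\|^2$ over $t<t_1<\dots<t_n$. By \eqref{hil}, that integral is at most $(C\cE'/\cE)^n\|\xi\|^2/n!$.
\end{proof}

From now on $b=v$. The Schwarz lemma in $s$ gives
\begin{equation}\label{Usmall}
\|(U(\tau)-\Omega_i\otimes1)|_{\cF_{\cE'}}\|\le C\kappa\,e^{C\cE'/\cE}\qquad(|\tau|\le1).
\end{equation}
Unless stated otherwise, the pair is $(M,S)=(M_\infty,S_\infty)$, and $U$ is regarded as a bounded map from $\cF_\cE$ to $\cH\otimes\cF_\cE$. We write $h_t=a(e^{-t\zeta\omega}v)$ and $h=h_0$, as operators on $\cF_\cE$. Transposes refer to these spaces; for example $h^T=\chi a^*(v)$.

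\begin{lemma}\label{l:dec}
We have $\|D^{-1/4}QU\|+\|D^{-1/4}QSU\|\le C$, and
\[
D^{1/4}U=\int_0^\infty Z_t\,h_t\,dt\qquad\text{with}\qquad\int_0^\infty\|Z_t\|\,dt\le C .
\]
\end{lemma}

\begin{proof}
The operators $1_{(0,\rho_n)}(D)U$ and $1_{(0,\rho_n)}(D)SU$ are bounded analytic functions of the admissible pair, and they vanish at $(M_n,S_n)$. By Lemma \ref{l:schw} and $\alpha\ge1/2$, their norms at $(M_\infty,S_\infty)$ are at most $C\rho_n^{1/2}$. A dyadic sum gives the first claim.

Differentiating $e^{-t\zeta\tilde A}U(t\zeta)\xi$ with \eqref{ode} and integrating over $t$, we get on $\cF_{\rm fin}\cap\cF_\cE$
\[
QU=-\zeta\int_0^\infty Y_th_t\,dt,\qquad Y_t=Qe^{-t\zeta\tilde A}SU(t\zeta).
\]
Let $D_t=D+1/t$. For every admissible pair,
\begin{equation}\label{three}
\|D_t^{1/2}e^{-t\zeta\tilde A/3}\|\le Ct^{-1/2},\qquad\|S\|_{1/t}\le2t^{1/2},\qquad\|D_t^{1/2}U(t\zeta)\|\le Ct^{-1/2}.
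\end{equation}
The first bound follows from \eqref{coer} and the estimate $\|\tilde Ae^{-t\zeta\tilde A}\|\le C/t$ for analytic semigroups. The second is admissibility. For the third, apply the mean value inequality to the subharmonic function $\|D^{1/2}U(\tau)\xi\|^2$ on a disc of radius $ct$ around $t\zeta$, and integrate along rays with Lemma \ref{l:U}.

Split the semigroup in $Y_t$ into three equal factors. Then \eqref{three} and the transpose of its first bound give $\|D_t^{1/2}Y_t\|\le C/t$ for every admissible pair. At $(M_n,S_n)$ the middle factor acts on $Q\cH_n$, where its norm is at most $e^{-\gamma\rho_nt/3}$. By Lemma \ref{l:schw}, at $(M_\infty,S_\infty)$ we therefore have
\[
\|D_t^{1/2}Y_t\|\le Ct^{-1}\big(\rho_n^{1/2}+e^{-\gamma\rho_nt/3}\big)\qquad\text{for all }n\ge0 .
\]
For $t\ge1$ choose $\rho_n$ comparable to $t^{-3/4}$. Since $D^{1/4}\le t^{1/4}D_t^{1/2}$, the operator $Z_t=-\zeta D^{1/4}Y_t$ satisfies $\|Z_t\|\le C\min(t^{-3/4},t^{-9/8})$, which is integrable.
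\end{proof}

For bounded $b_j$ with compact support in $\R^3\setminus\{0\}$, define
\[
J\,a^*(b_1)\cdots a^*(b_n)\Omega=a^*(b_1)\cdots a^*(b_n)\psi_i,\qquad J_0\xi=\varphi_i\otimes\xi .
\]
This makes sense because $\psi_i$ lies in the domain of every power of $H_f$. That follows from $A\psi_i=0$, since $\Phi(v)$ maps $\mathcal D(H_f^{s+1/2})$ into $\mathcal D(H_f^s)$.

\begin{lemma}\label{l:J}
$J$ defines a bounded map from $\cF_\cE$ to $\mathcal D(H_f)\subset\cH$. On $\cF_\cE$,
\begin{gather}
\|J-J_0\|+\|H_fJ-JH_f\|\le C\kappa,\label{J1}\\
AJ=JH_f+\sigma_1Jh,\qquad J^TJ=U^TU,\qquad J^T\sigma_1J=U^TSU.\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
Applying $a(k)A=(A+|k|)a(k)+v(k)\sigma_1$ repeatedly to $\psi_i$ and using \eqref{sim}, we find
\[
XU\xi=\sum_n\frac1{n!}\int a(k_1)\cdots a(k_n)\psi_i\otimes a(k_1)\cdots a(k_n)\xi\,dk .
\]
Let $\mathsf e_\beta=e^{a^*(\beta)}\Omega$. Order by order in $\beta$, we have $J\mathsf e_\beta=e^{a^*(\beta)}\psi_i$ and $XU\mathsf e_\beta=e^{a(\beta)}\psi_i\otimes\mathsf e_\beta$. Now use $e^{a(\beta')}e^{a^*(\beta)}=e^{(\beta',\beta)}e^{a^*(\beta)}e^{a(\beta')}$ and polarize. For product vectors $\xi,\phi$ as above, $\varphi\in\C^2$ and $B\in\{1,\sigma_1\}$, this gives
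\begin{equation}\label{dual}
(J\phi,BJ\xi)=(XU\phi,BXU\xi),\qquad(\varphi\otimes\phi,J\xi)=\big((\varphi\otimes\Omega)\otimes\xi,XU\phi\big).
\end{equation}

Let $|\tau|\le1/2$. If $\phi\in\cF_{\rm fin}$ has energy in $(\cE+j,\cE+j+1]$, $j\ge0$, then by \eqref{Usmall}
\[
\|\chi(U(\tau)-\Omega_i\otimes1)\phi\|=\|\chi e^{H_f/2}(U(\tau-\tfrac12)-\Omega_i\otimes1)e^{-H_f/2}\phi\|\le C\kappa\,e^{-j/2+Cj/\cE}\|\phi\| .
\]
This is summable in $j$ because $\cE$ is large. Together with \eqref{Usmall} for $\cE'=\cE$, it gives $\|\chi(U(\tau)-\Omega_i\otimes1)\|\le C\kappa$ on all of $\cF$. The second identity in \eqref{dual} and $\|X-1\|\le C|g|\le C\kappa$ now imply $\|e^{-\tau H_f}Je^{\tau H_f}-J_0\|\le C\kappa$ on the span of the product vectors in $\cF_\cE$, which is dense in $\cF_\cE$. Cauchy's estimate at $\tau=0$ gives \eqref{J1}.

The first identity in \eqref{J2} follows from $[A,a^*(b)]=a^*(\omega b)+(v,b)\sigma_1$. The other two follow from \eqref{dual} and \eqref{sim}.
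\end{proof}

\subsection{Proof of Theorem \ref{t:re}(i)}\label{s:proof}

By \eqref{far}, it suffices to consider $z$ with $d(z)\le C|g|^2(1+|z|)$. Let $i$ be the index of the nearest half-line and put
\[
w=e^\theta(z-\lambda_i),\qquad d=\dist(w,[0,\infty)),\qquad p=H_f-w .
\]
If $|z|\le c|g|^{-2}$, with $c$ small depending on $\kappa$, then $|w|\le\cE/2$ and $0<d\le\min(1,|\Im\Delta|/2)$. The appendix shows that on $\cF_\cE$, uniformly in $t\ge0$,
\begin{equation}\label{kato}
\|h_t\|\le C\kappa,\qquad\|h_tp^{-1}\|\le C\kappa\,d^{-1/2},\qquad\|hp^{-1}h_t^T\|\le C\kappa^2 .
\end{equation}
Let $\psi\in\mathcal D(H_f)$ and $\phi=(A-w)\psi$. By Theorem \ref{t:sp}, it is enough to prove $\|\psi\|\le C\|\phi\|/d$.

By \eqref{J1}, $J_0^TJ$ is invertible on $\cF_\cE$. So we can write $\psi=J\xi+\psi'$ with $\xi\in\cF_\cE$ and $\psi'\perp\varphi_i\otimes\cF_\cE$. Put $\mathsf m=\|p\xi\|+\|h\xi\|$. By \eqref{J2},
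\begin{equation}\label{split}
\phi=Jp\xi+\sigma_1Jh\xi+(A-w)\psi' .
\end{equation}

\emph{Step 1: the vector $\psi'$.} The orthogonal complement of $\varphi_i\otimes\cF_\cE$ reduces $A_0$, and $|A_0-w|\ge C^{-1}(1+|p|)$ on it. By \eqref{std} and $H_f+1\le|p|+\cE$, we have $\|(A-A_0)\psi'\|\le C\kappa\|(1+|p|)\psi'\|$. Projecting \eqref{split} onto this complement gives, for small $\kappa$,
\begin{equation}\label{psip}
\|\psi'\|+\|p\psi'\|\le C(\|\phi\|+\mathsf m).
\end{equation}

\emph{Step 2: the equation for $\xi$.} Define operators $N$ and $N_1$ on $\cF_\cE$ by
\[
(1-Q)U=\Omega_i\otimes N,\qquad(1-Q)SU=\Omega_i\otimes N_1 .
\]
Then $\|N-1\|\le C\kappa$, $\|N_1\|\le C$, and $N$ commutes with every $h_t$. The $\Omega_i$-component of \eqref{Ueq} and its transpose read
\begin{equation}\label{N}
pN=Np+N_1h,\qquad N^Tp=pN^T+h^TN_1^T .
\end{equation}
Put $\xi'=(N^T)^{-1}J^T\psi'$ and $\eta=N\xi+\xi'$. Since $J_0^T\psi'=J_0^Tp\psi'=0$, it follows from \eqref{J1}, \eqref{psip} and \eqref{N} that
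\begin{equation}\label{xip}
\|\xi'\|+\|p\xi'\|\le C\kappa(\|\phi\|+\mathsf m).
\end{equation}
Applying $J^T$ to \eqref{split} and using \eqref{J2}, we obtain
\[
J^T\phi=U^T(Up\xi+SUh\xi)+pJ^T\psi'+h^TJ^T\sigma_1\psi' .
\]
By \eqref{N}, the $\Omega_i$-component contributes $N^TpN\xi$ to the first term. Hence
\[
N^Tp\,\eta=J^T\phi-U^Tq-h^T(J^T\sigma_1\psi'-N_1^T\xi'),\qquad q=QUp\xi+QSUh\xi .
\]
Lemma \ref{l:dec} gives $\|D^{-1/4}q\|\le C\mathsf m$ and $U^Tq=\int_0^\infty h_t^TZ_t^TD^{-1/4}q\,dt$. Since $N^T$ commutes with $h_t^T$, we arrive at
\begin{equation}\label{eta}
p\,\eta=(N^T)^{-1}J^T\phi+h^Tu+\int_0^\infty h_t^Tu_t\,dt,\qquad\|u\|+\int_0^\infty\|u_t\|\,dt\le C(\|\phi\|+\mathsf m).
\end{equation}

\emph{Step 3: conclusion.} Apply $1$, $hp^{-1}$ and $p^{-1}$ to \eqref{eta}. By \eqref{kato} and $d\le1$,
\[
\|p\eta\|+\|h\eta\|\le Cd^{-1/2}\|\phi\|+C\kappa\,\mathsf m,\qquad\|\eta\|\le Cd^{-1}\|\phi\|+Cd^{-1/2}\mathsf m .
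\]
We have $Nh\xi=h(\eta-\xi')$ and $Np\xi=p(\eta-\xi')-N_1h\xi$. With \eqref{xip} this gives $\mathsf m\le Cd^{-1/2}\|\phi\|+C\kappa\,\mathsf m$. Now fix $\kappa$ so small that $C\kappa\le1/2$. Then $\mathsf m\le Cd^{-1/2}\|\phi\|$, and
\[
\|\psi\|\le C\|\eta\|+C\|\xi'\|+\|\psi'\|\le C\|\phi\|/d .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{t:sh}}\label{s:sharp}

A coherent state of soft bosons acts on the atom as a slowly varying classical field. This field shifts the eigenvalue away from the half-line, and we use the shift to build approximate eigenvectors.

\emph{Step 1: a constant field.} For $0<m<1$ and $|u|\le\gamma/16$, apply Lemma \ref{l:pert} with $r=m$, $B=\tilde A+mQ$ and $W=u\sqrt m\,S$. We obtain analytic functions $\delta_m(u)$ and $\xi_m(u)$ with $|\delta_m|\le C$, $\|\xi_m\|_m\le C\sqrt m$ and
\begin{equation}\label{static}
\big(\tilde A+u\sqrt m\,S-m\delta_m(u)\big)(\Omega_i+\xi_m(u))=-m\,\xi_m(u).
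\end{equation}
Lemma \ref{l:schw}, applied to $1_{(0,\rho_n)}(D)\xi_m(u)$, gives $\|\xi_m(u)\|\le C\rho_n^\alpha+C\sqrt{m/\rho_n}$ for every $n$. Hence $\xi_m(u)\to0$ as $m\to0$, uniformly in $u$ and $g$. By Lemma \ref{l:pert} and \eqref{tail} with $n=0$,
\[
\delta_m(u)=-u^2\big(\Delta^{-1}+O(|g|+m+|u|)\big).
\]
Let $u_0=|u_0|e^{-\ii\mu\nu}$. The argument of $u_0^2/\Delta$ is $-(1+2\mu)\nu$ modulo $\pi$, and $(1+2\mu)\bnu<(1+2\mu)\nu<3\pi/4$. So we can fix a small $|u_0|>0$ such that $w_0=m\delta_m(u_0)$ satisfies $|\Im w_0|\ge cm$ for all small $m$ and $|g|$.

\emph{Step 2: the coherent state.} Let $0<\ell<m$. Let $\beta$ be the real multiple of the indicator function of $\{\ell\le|k|\le2\ell\}$ for which
\[
2ge^{-\mu\Re\theta}\int|k|^{-1/2+\mu}\beta(k)\,dk=|u_0|\sqrt m .
\]
Its energy is $E_\beta=\|\sqrt\omega\beta\|^2\le Cg^{-2}m\,\ell^{-1-2\mu}$. The unitary operators $\mathcal W_t=e^{-\ii tH_f}e^{a^*(\beta)-a(\beta)}e^{\ii tH_f}$ preserve $\mathcal D(H_f)$ and satisfy
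\[
(A-\ii\partial_t)\mathcal W_t=\mathcal W_t\big(A+u(t)\sqrt m\,\sigma_1-\ii\partial_t\big),\qquad u(t)=\frac2{\sqrt m}\int v\beta\cos(t\omega)\,dk .
\]
By the choice of $\beta$, we have $|u(t)-u_0|\le C\ell(1+|t|)$ and $|u'(t)|\le C\ell$.

Given $\epsilon\in(0,1)$, fix $\vartheta\in C_c^\infty(\R)$ with $\|\vartheta\|_2=1$ and $\|\vartheta'\|_2\le\epsilon$. Put
\[
\Psi(t)=\sqrt m\,\vartheta(mt)\,\mathcal W_tX\big(\Omega_i+\xi_m(u(t))\big).
\]
By \eqref{sim} and \eqref{static}, the vector $(A-w_0-\ii\partial_t)\Psi$ equals $m^{3/2}\mathcal W_tX$ applied to
\[
\big[(\delta_m(u(t))-\delta_m(u_0))\vartheta-\ii\vartheta'\big](\Omega_i+\xi_m)-\vartheta\,\xi_m-\ii\vartheta\,m^{-1}u'(t)\,\partial_u\xi_m ,
\]
where $\vartheta$ and $\vartheta'$ are evaluated at $mt$. The $u$-derivatives of $\delta_m$ and $\xi_m$ are bounded near $u_0$ by Cauchy's estimate. So if $m$ and $\ell/m$ are small, depending on $\epsilon$ but not on $g$, then in $L^2(\R;\cH)$
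\[
\|(A-w_0-\ii\partial_t)\Psi\|\le C\epsilon m,\qquad\|\Psi\|\ge\tfrac12,\qquad\|\partial_t\Psi\|\le C\big(m+E_\beta^{1/2}+E_\beta\big).
\]
The last bound uses \eqref{std}, the boundedness of $X$ on $\cQ$, and the identity $\ii\mathcal W_t^*\partial_t\mathcal W_t=a^*(\omega e^{-\ii t\omega}\beta)+a(\omega e^{\ii t\omega}\beta)+E_\beta$.

\emph{Step 3: Fourier transform.} Let $\hat\Psi(x)=\int e^{\ii tx}\Psi(t)\,dt$. By Plancherel's theorem and Chebyshev's inequality, at least half of $\int\|\hat\Psi\|^2dx$ comes from $|x|\le C(m+E_\beta^{1/2}+E_\beta)$. For some $x$ in this interval we therefore have $\hat\Psi(x)\ne0$ and
\[
\|(A-w_0-x)\hat\Psi(x)\|\le C\epsilon m\|\hat\Psi(x)\| .
\]
The point $z=\lambda_i+e^{-\theta}(w_0+x)$ has $d(z)\ge cm$, and so $d(z)\|(H^\theta-z)^{-1}\|\ge c/\epsilon$.

For fixed $m$ and $\ell$ we have $|z|\le C_1g^{-2}$, which proves (ii). If $\mu<0$, take $\ell=m^{1-2\mu}$ and let $m\to0$. Then $\ell/m\to0$ and $E_\beta\le Cg^{-2}m^{4\mu^2}\to0$, so $z\to\lambda_i$. This proves (i). \qed

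\appendix
\section{Smoothing estimates for the free field}

For radial $b$ put $|b|_*^2=\sup_{r>0}r|b(r)|^2$. We have $|v|_*\le C|g|$ exactly when $\mu\ge0$.

\begin{lemma}
Let $b$ and $b'$ be radial, $\zeta\in\mathcal Z$, $p=H_f-w$ and $d=\dist(w,[0,\infty))>0$. Then
\begin{align}
\int_0^\infty\|a(e^{-t\zeta\omega}b)\xi\|^2dt&\le C|b|_*^2\|H_f^{1/2}\xi\|^2,\label{A1}\\
\|a(b)p^{-1}\xi\|&\le C|b|_*\,d^{-1/2}\|H_f^{1/2}\xi\|,\label{A2}\\
|(\xi',a(b)p^{-1}a^*(b')\xi)|&\le C|b|_*|b'|_*\|H_f^{1/2}\xi'\|\,\|H_f^{1/2}\xi\|+\sup_{z\notin[0,\infty)}\Big|\int\frac{bb'\,dk}{\omega-z}\Big|\,\|\xi'\|\,\|\xi\|.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
Let $F(r)=r^2b(r)\int_{S^2}a(r\hat k)\xi\,d\hat k$, and define $F'$ in the same way from $b'$ and $\xi'$. By the Cauchy--Schwarz inequality, $\int_0^\infty\|F\|^2dr\le4\pi|b|_*^2\|H_f^{1/2}\xi\|^2$.

The left side of \eqref{A1} is at most $(\Re\zeta)^{-1}\iint\|F(r)\|\,\|F(r')\|(r+r')^{-1}dr\,dr'$, so Hilbert's inequality applies. For \eqref{A2}, write $a(b)p^{-1}\xi=\int(p+r)^{-1}F(r)\,dr$ and use $\int_0^\infty|r-w|^{-2}dr\le\pi/d$ in the spectral representation of $H_f$. For \eqref{A3}, normal ordering gives
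\[
(\xi',a(b)p^{-1}a^*(b')\xi)=\Big(\xi',\int\frac{bb'\,dk}{p+\omega}\,\xi\Big)+\iint\big(F'(r'),(p+r+r')^{-1}F(r)\big)\,dr\,dr' .
\]
The kernel $(r+r'-z)^{-1}$ has norm at most $2\pi$ on $L^2(0,\infty)$. For non-real $z$ this holds because the Fourier transform of $(r-z)^{-1}$ is bounded by $2\pi$, and for $z<0$ it follows by continuity. We apply this bound in the spectral representation of $H_f$.
\end{proof}

\begin{proof}[Proof of \eqref{kato}]
The first two bounds follow from \eqref{std}, \eqref{A2} and $|g|^2\cE=\kappa^2$. In $hp^{-1}h_t^T=\chi a(v)p^{-1}\chi a^*(e^{-t\zeta\omega}v)\chi$ we may drop the middle $\chi$ at a cost $C\kappa^2/\cE$, since $|w|\le\cE/2$. We then use \eqref{A3}. The remaining integral is the Cauchy transform of $j(r)=4\pi r^2v(r)^2e^{-t\zeta r}1_{r>0}$. Since $\mu\ge0$ and $tr\,e^{-tr\Re\zeta}\le C$, the function $j$ is Lipschitz on $\R$. Its Lipschitz constant, supremum and $L^1$-norm are at most $C|g|^2$, uniformly in $t$. Hence its Cauchy transform is bounded by $C|g|^2\le C\kappa^2$.
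\end{proof}

\end{document}
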